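\documentclass[conference,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{\it Remark}
\newtheorem{example}{\it Example}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ul}[1]{\underline{#1}}

\begin{document}

\title{A short proof of the coding theorem for computing a sum of sources over a multiple access channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Padakandla and Pradhan gave a sufficient condition for computing the sum of two sources over an arbitrary multiple access channel (MAC). We prove their theorem from the collision probability of one random matrix, one use of Jensen's inequality and the weak law of large numbers. The proof needs no separate source code and no covering, packing, Markov or leftover hash lemma. An example shows that the inequality in the theorem must be read as strict. The same argument also establishes their two-layer scheme, which combines computation with separation.
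\end{abstract}

\section{Introduction}
\label{Sec:Intro}

Two transmitters observe correlated sources $S_1,S_2$ over a finite field and share a MAC to a receiver that wants only $S_1\oplus S_2$. Recovering both sources can be wasteful. K\"orner and Marton \cite{KM} showed that when both are compressed by the same linear map, the sum of the two syndromes determines the sum of the sources. Nazer and Gastpar \cite{NG} followed this map with a common linear channel code, so that a linear MAC adds the syndromes. Their scheme is known as linear computation coding (LCC).

Padakandla and Pradhan \cite{PP} extended LCC to every discrete memoryless MAC and to non-uniform inputs. They showed that the sum can be computed when
\[
H(S_1\oplus S_2)<\min\{H(V_1),H(V_2)\}-H(V_1\oplus V_2|Y)
\]
for some independent auxiliary inputs $V_1,V_2$, where $Y$ is the channel output. Their proof uses nested coset codes and has four parts: the K\"orner--Marton theorem, a covering bound for the encoders, a Markov lemma for the two selected codewords, and a packing bound that rests on an independence lemma for cosets. The last two parts are delicate because the users' codebooks share a generator matrix. Lim, Feng, Pastore, Nazer and Gastpar \cite{LFPNG} treat unequal rates in the same typicality framework, with a new proof of the Markov lemma. For coset codes on broadcast channels, Gouiaa and Padakandla \cite{GP} use a likelihood encoder instead, and analyze it by soft covering, separately from the decoder.

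Must the encoders be analyzed separately at all? We show that they need not be. We apply a single random matrix to the concatenation of a source block and an auxiliary block, and let all three terminals follow one rule: sample from the posterior distribution restricted to a coset. The probability of success is then bounded below by an expectation under the i.i.d.\ distribution, in which the matrix enters only through three normalizing constants. Jensen's inequality replaces these constants by their means, however they depend on one another.

Both tools come from earlier work. Sampling on a coset is the constrained random number generator of Muramatsu \cite{Mur}, used for decoders and networks by Muramatsu and Miyake \cite{MM1,MM2}. It is closely related to the random binning method of Yassaee, Aref and Gohari \cite{OSRB}. Applying Jensen's inequality jointly to the normalizers of stochastic encoders and decoders is the technique of Yassaee, Aref and Gohari \cite{YAG1}, who used it for codebooks with independent entries. That paper is the closest to ours in method. In \cite{YAG2} they apply the technique to a decoder that samples from a random bin. Both \cite{YAG2} and \cite{MM1} handle the encoder by a separate second-moment lemma, which shows that the bin index is nearly uniform.

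Our contribution is the combination of these tools for computation, which we have not seen elsewhere. It gives a self-contained proof of the main theorem of \cite{PP} that uses only first moments (Section~\ref{Sec:Main}). We also show that the theorem, which is printed in \cite{PP} with a non-strict inequality, can fail at equality. Finally, we prove the strict form of the two-layer theorem that \cite{PP} states without proof (Section~\ref{Sec:General}).

\section{Preliminaries and Problem Statement}

We fix notation (\ref{Sub:Notation}), state the problem (\ref{Sub:Problem}), and recast LCC in the form that we shall generalize (\ref{Sub:LCC}).

\subsection{Notation}
\label{Sub:Notation}
Throughout, $\cS$ is a field with $q$ elements and addition $\oplus$. All alphabets are finite, and logarithms are to base $q$ unless stated otherwise. An underline denotes a tuple, as in $\ul S=(S_1,S_2)$. We write $p^n$ for the $n$-fold product of a distribution or channel $p$. Lower case letters such as $s_j,v_j,y$ denote whole blocks.

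\subsection{Problem statement}
\label{Sub:Problem}
The source pair takes values in $\cS^2$ and is i.i.d.\ over time with distribution $W_{\ul S}$. Encoder $j$ observes $S_j$ and controls input $j$ of a memoryless MAC $W_{Y|\ul X}$, which has input alphabets $\cX_1,\cX_2$, output alphabet $\cY$ and no feedback.

\begin{definition}
\label{Def:Code}
An $(m,n)$ computation code consists of maps $e_j:\cS^m\to\cX_j^n$, $j=1,2$, and $d:\cY^n\to\cS^m$. Its error probability is $\Pr(d(Y^n)\ne S_1^m\oplus S_2^m)$ when the channel inputs are $e_1(S_1^m)$ and $e_2(S_2^m)$.
\end{definition}

\begin{definition}
The sum of the sources is \emph{computable at rate} $\lambda>0$ if there are $(\lfloor\lambda n\rfloor,n)$ computation codes whose error probability tends to $0$ as $n\to\infty$.
\end{definition}

Computability in \cite{PP} is the case $\lambda=1$. Other rates appear in the examples of that paper, and allowing them costs nothing.

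\subsection{Linear computation coding}
\label{Sub:LCC}
This subsection is only motivation. Let $Y=X_1\oplus X_2\oplus\Delta$ with independent noise $\Delta$. In LCC, the source block and the transmitted block of each user satisfy the same system of linear equations. Hence so does the pair $(S_1^m\oplus S_2^m,X_1^n\oplus X_2^n)$. The receiver needs about $mH(S_1\oplus S_2)+nH(\Delta)$ equations to identify this pair, and an encoder with $n$ free symbols can satisfy about $n$ equations.

The same count suggests the general result. An encoder whose auxiliary block should look i.i.d.\ $p_{V_j}$ can afford about $nH(V_j)$ equations. The receiver needs about $mH(S_1\oplus S_2)+nH(V_1\oplus V_2|Y)$ of them. It therefore suffices to choose a single parameter, the number of equations.

\section{Coset Sampling for Computing the Sum of Sources over a MAC}
\label{Sec:Main}

We define the test channels, state and prove the theorem, and then examine the case of equality.

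\begin{definition}
Let $\mathbb D(W_{Y|\ul X})$ be the set of distributions $p=p_{V_1X_1}\,p_{V_2X_2}\,W_{Y|\ul X}$ with $V_1,V_2$ taking values in $\cS$, and let
\[
\alpha(W_{Y|\ul X})=\sup_{p\in\mathbb D(W_{Y|\ul X})}\Bigl[\min\{H(V_1),H(V_2)\}-H(V_1\oplus V_2|Y)\Bigr].
\]
\end{definition}

\begin{thm}[{\cite[Theorem 1]{PP}}]
\label{Thm:Main}
If $\lambda H(S_1\oplus S_2)<\alpha(W_{Y|\ul X})$, then the sum of the sources is computable at rate $\lambda$.
\end{thm}

\begin{IEEEproof}
Choose $p\in\mathbb D(W_{Y|\ul X})$ and $\kappa$ such that
\begin{equation}
\label{Eq:Kappa}
\lambda H(S_1\oplus S_2)+H(V_1\oplus V_2|Y)<\kappa<\min\{H(V_1),H(V_2)\},
\end{equation}
and put $m=\lfloor\lambda n\rfloor$ and $k=\lfloor\kappa n\rfloor$. Let $P$ be the distribution under which $\ul S^m\sim W_{\ul S}^m$ and $(\ul V^n,\ul X^n,Y^n)\sim p^n$ are independent. Define the vectors
\[
Z_1=(S_1^m,V_1^n),\qquad Z_2=(S_2^m,V_2^n),\qquad Z_0=Z_1\oplus Z_2
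\]
in $\cS^{m+n}$. Terminal $j=1,2$ is encoder $j$, which observes $s_j$. Terminal $0$ is the decoder, which observes $y$. Their posteriors are
\[
\pi_j(z)=P(Z_j=z\mid S_j^m=s_j),\qquad \pi_0(z)=P(Z_0=z\mid Y^n=y).
\]

\emph{The code.} Choose $A\in\cS^{k\times(m+n)}$ and $B_1,B_2\in\cS^k$ independently and uniformly, and set $B_0=B_1\oplus B_2$. Each terminal $i$ draws a vector from $\pi_i$ conditioned on the coset $\{z:Az=B_i\}$. Encoder $j$, having drawn $(s_j,v_j)$, passes $v_j$ through $p^n_{X_j|V_j}$ and transmits the result. The decoder outputs the first $m$ coordinates of its draw. A terminal whose conditional distribution is undefined draws nothing and produces a fixed output.

All these random choices can be made in advance, independently for each terminal and each possible observation. This gives a random code in the sense of Definition~\ref{Def:Code}, so it suffices to show that its average probability of success $P_c$ tends to $1$.

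\emph{The probability of success.} Fix $z_1=(s_1,v_1)$, $z_2=(s_2,v_2)$ and $y$ with $P(z_1,z_2,y)>0$, and let $z_0=z_1\oplus z_2$. For $i=0,1,2$ put
\[
a_i=\pi_i(z_i),\qquad N_i=\sum_{z:\,Az=Az_i}\pi_i(z)\ \ge\ a_i>0 .
\]
Consider the event that $B_j=Az_j$ for $j=1,2$, the sources emit $s_1,s_2$, the encoders draw $z_1,z_2$, the channel outputs $y$, and the decoder draws $z_0$. On this event the decoder is correct, and $B_0=Az_0$ by linearity. Given $A$, the event therefore has probability
\begin{equation}
\label{Eq:Identity}
q^{-2k}\,W^m_{\ul S}(s_1,s_2)\,\frac{a_1}{N_1}\,\frac{a_2}{N_2}\,p^n(y|v_1,v_2)\,\frac{a_0}{N_0}
\;=\;P(z_1,z_2,y)\,\frac{q^{-2k}a_0}{N_0N_1N_2},
\end{equation}
where we used $a_j=p^n_{V_j}(v_j)$ for $j=1,2$.

For $z\ne z_i$, the vector $A(z-z_i)$ is uniform on $\cS^k$. Hence
\begin{equation}
\label{Eq:Mean}
\E_A N_i\le a_i+q^{-k}.
\end{equation}
The function $1/(N_0N_1N_2)=\exp(-\sum_i\ln N_i)$ is convex on the positive orthant, so by Jensen's inequality its mean is at least $\prod_i(a_i+q^{-k})^{-1}$. The events belonging to different triples $(z_1,z_2,y)$ are disjoint. Averaging \eqref{Eq:Identity} over $A$ and summing over the triples gives
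\begin{equation}
\label{Eq:Bound}
P_c\ \ge\ \E_P\left[\frac{1}{(1+q^ka_1)(1+q^ka_2)(1+q^{-k}/a_0)}\right],
\end{equation}
where the $a_i$ are now evaluated at $(Z_1,Z_2,Y^n)\sim P$.

\emph{The limit.} Under $P$, we have $a_j=P(V_j^n)$ and $a_0=P(S_1^m\oplus S_2^m)\,P(V_1^n\oplus V_2^n|Y^n)$, and these are products of i.i.d.\ factors. By the weak law of large numbers,
\[
-\tfrac1n\log a_j\to H(V_j)\quad(j=1,2),\qquad
-\tfrac1n\log a_0\to\lambda H(S_1\oplus S_2)+H(V_1\oplus V_2|Y)
\]
in probability. By \eqref{Eq:Kappa}, the three quantities $q^ka_1$, $q^ka_2$ and $q^{-k}/a_0$ tend to $0$ in probability. The fraction in \eqref{Eq:Bound} thus lies in $[0,1]$ and tends to $1$ in probability, so $P_c\to1$.
\end{IEEEproof}

\begin{remark}
The first two factors in \eqref{Eq:Bound} do the work of the covering bound. The third does the work of both the packing bound and the K\"orner--Marton theorem. No Markov lemma is needed, because \eqref{Eq:Identity} weights each outcome by $P$, under which $V_1^n$ and $V_2^n$ are independent. No independence lemma is needed, because only the separate means \eqref{Eq:Mean} are used.
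\end{remark}

Theorem 1 of \cite{PP} is printed with the hypothesis $H(S_1\oplus S_2)\le\alpha(W_{Y|\ul X})$, although the proof given there concludes with a strict inequality. Suppose that equality holds. If both sides are zero, the sum is constant and there is nothing to compute. Otherwise Theorem~\ref{Thm:Main} gives every rate $\lambda<1$. The following example, an instance of the usual central limit effect in fixed-length source coding, shows that $\lambda=1$ cannot be included.

\begin{example}
\label{Ex:Boundary}
We measure entropy in bits here. Let $q=8$ and let $G$ be an additive subgroup of $\cS$ of order $4$. Take $\cX_1=\cX_2=\cY=G$ and $Y=X_1\oplus X_2$. Choosing $V_j=X_j$ uniform on $G$ gives $\alpha\ge2$. Conversely, $H(V_j)\le H(V_1\oplus V_2)$ for independent $V_1,V_2$, so $\alpha\le\sup I(V_1\oplus V_2;Y)\le2$.

Let $S_2=0$. Let $S_1$ equal $0$ with probability $\frac12$, and each of four fixed nonzero elements with probability $\frac18$. Then $H(S_1\oplus S_2)=2=\alpha$. A source block of length $n$ with $t$ nonzero entries has probability at most $2^{-n-2t}$. The decoder of an $(n,n)$ code has at most $4^n$ possible outputs, and those with $t>n/2+n^{1/4}$ have total source probability at most $2^{-2n^{1/4}}$. The probability of success is therefore at most
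\[
\Pr\bigl(\mathrm{Bin}(n,\tfrac12)\le n/2+n^{1/4}\bigr)+2^{-2n^{1/4}},
\]
which tends to $\frac12$ by the central limit theorem. So the sum is not computable at rate $1$.
\end{example}

\section{General Technique for Computing the Sum of Sources over a MAC}
\label{Sec:General}

Following Ahlswede and Han \cite{AH}, Padakandla and Pradhan also propose a two-layer scheme in which the receiver decodes one description from each user in addition to a sum. We show that the argument above covers this scheme too. Their rates $(R_{11},R_{12},R_2)$ are written here as $(R_1,R_2,R_3)$. For $J\subseteq\{1,2,3\}$, we write $U_J=(U_i:i\in J)$ and $J^c=\{1,2,3\}\setminus J$.

\begin{definition}
\label{Def:Source}
For a Markov chain $T_1-S_1-S_2-T_2$ with $\ul S\sim W_{\ul S}$, consider the triples $R\in\mathbb R^3$ with
\[
R_1\ge I(T_1;S_1|T_2),\quad R_2\ge I(T_2;S_2|T_1),\quad R_1+R_2\ge I(T_1,T_2;\ul S),\quad R_3\ge H(S_1\oplus S_2|T_1,T_2).
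\]
Let $\beta_S$ be the closed convex hull of the union of these sets.
\end{definition}

\begin{definition}
\label{Def:Channel}
For a distribution $p_{U_1V_1X_1}\,p_{U_2V_2X_2}\,W_{Y|\ul X}$ with $V_1,V_2$ taking values in $\cS$, put $U_3=V_1\oplus V_2$, $h_1=H(U_1)$, $h_2=H(U_2)$ and $h_3=\min_jH(V_j|U_j)$. Consider the triples $R$ with $R_1,R_2\ge0$ and
\begin{equation}
\label{Eq:Channel}
\sum_{i\in J}R_i\le\sum_{i\in J}h_i-H(U_J|U_{J^c},Y)\qquad\text{for all nonempty }J\subseteq\{1,2,3\}.
\end{equation}
Let $\beta_C$ be the closed convex hull of the union of these sets.
\end{definition}

Since $U_1$ and $U_2$ enter \eqref{Eq:Channel} independently, its seven inequalities are those listed in \cite{PP}.

\begin{thm}
\label{Thm:General}
If there are $R\in\beta_S$ and $R'\in\beta_C$ with $R_i<R_i'$ for $i=1,2,3$, then the sum of the sources is computable at rate $1$. In particular, this holds if $\beta_S$ meets the interior of $\beta_C$.
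\end{thm}

The proof is in the appendix.

\begin{remark}
Theorem 2 of \cite{PP} assumes only that $\beta_S\cap\beta_C$ is nonempty. Some strictness is necessary: in Example~\ref{Ex:Boundary}, constant $T_j$ and $U_j$, $j=1,2$, place the point $(0,0,H(S_1\oplus S_2))$ in both regions. We make no claim about regions that meet without satisfying the hypothesis of Theorem~\ref{Thm:General}.
\end{remark}

\appendices
\section{Proof of Theorem \ref{Thm:General}}

\emph{Time sharing.} Since the inequalities $R_i<R_i'$ are strict, we may assume that $R$ and $R'$ are finite convex combinations of points from the sets in Definitions~\ref{Def:Source} and~\ref{Def:Channel}. Let $\Theta_S$, independent of $\ul S$, and $\Theta_C$ select the test channels according to the weights of these combinations. Take the source variables $(\Theta_S,\ul S,T_1,T_2)$ independent of the channel variables $(\Theta_C,U_1,U_2,\ul V,\ul X,Y)$, and let $P$ be the law of $n$ i.i.d.\ copies of all these variables.

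The inequalities of the two definitions then hold for $R$ and $R'$ with every entropy conditioned on $\Theta=(\Theta_S,\Theta_C)$. For $h_3$, this is because an average of minima is at most the minimum of the averages. The sequence $\Theta^n$ will be drawn with the code and known to all terminals. We suppress the conditioning on it below.

\emph{The rates.} Put $T_3=S_1\oplus S_2$, $L_i=(T_i,U_i)$ for $i=1,2,3$, and $Z_j=(S_j,V_j)$ for $j=1,2$. Thus $L_3=Z_1\oplus Z_2$. Let
\[
g_j=H(L_j|S_j)=H(T_j|S_j)+h_j\quad(j=1,2),\qquad g_3=\min_jH(Z_j|S_j,L_j)=h_3 .
\]
For nonempty $J$, write $K=J\cap\{1,2\}$. Then
\[
H(T_J|T_{J^c})\le H(T_K|T_{\{1,2\}\setminus K})+1_{\{3\in J\}}H(T_3|T_1,T_2)\le\sum_{j\in K}H(T_j|S_j)+\sum_{i\in J}R_i .
\]
The second step uses Definition~\ref{Def:Source} and the Markov chain, which gives $I(T_1;S_1|T_2)=H(T_1|T_2)-H(T_1|S_1)$, its mirror image, and $I(T_1,T_2;\ul S)=H(T_1,T_2)-H(T_1|S_1)-H(T_2|S_2)$.

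Add this bound to \eqref{Eq:Channel} for $R'$. Since the source and channel variables are independent and $R_i<R_i'$, we obtain $H(L_J|L_{J^c},Y)<\sum_{i\in J}g_i$. We can therefore choose $\kappa_1,\kappa_2,\kappa_3$ with
\begin{equation}
\label{Eq:Kappas}
0<\kappa_i<g_i,\qquad H(L_J|L_{J^c},Y)<\sum_{i\in J}\kappa_i\quad\text{for all nonempty }J.
\end{equation}
Let $k_i=\lfloor\kappa_in\rfloor$ and $k_J=\sum_{i\in J}k_i$.

\emph{The code.} Embed the alphabets of $L_1$ and $L_2$ in vector spaces over $\cS$. Choose, independently and uniformly, matrices $A_i$ with $k_i$ rows acting on the blocks $L_i^n$, and vectors $B_j\in\cS^{k_j}$ and $C_j\in\cS^{k_3}$ for $j=1,2$.

Encoder $j$ draws $\ell_j$ from $P(\ell_j|s_j)$ conditioned on $A_j\ell_j=B_j$. It then draws $z_j$ from $P(z_j|s_j,\ell_j)$ conditioned on $A_3z_j=C_j$, and transmits a block drawn from $P(x_j|u_j,v_j)$. The decoder draws $\ul\ell=(\ell_1,\ell_2,\ell_3)$ from $P(\ul\ell|y)$ conditioned on
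\[
A_1\ell_1=B_1,\qquad A_2\ell_2=B_2,\qquad A_3\ell_3=C_1\oplus C_2,
\]
and outputs the $T_3$ component. Undefined draws are handled as before, and all draws are again made in advance.

\emph{The probability of success.} Fix $\omega=(\ell_1,\ell_2,z_1,z_2,y)$ with $P(\omega)>0$, and let $\ell_3=z_1\oplus z_2$. Consider the event that $B_j=A_j\ell_j$ and $C_j=A_3z_j$ for $j=1,2$, that $\omega$ occurs, and that the decoder draws $\ul\ell$. Exactly as in \eqref{Eq:Identity}, its probability given the matrices is
\[
P(\omega)\,\frac{q^{-k_1-k_2-2k_3}\,P(\ul\ell|y)}{N_0N_1N_2N_1'N_2'},
\]
where $N_j$ and $N_j'$ normalize the two draws of encoder $j$, and $N_0$ normalizes the draw of the decoder. As in \eqref{Eq:Mean},
\[
\E N_j\le P(\ell_j|s_j)+q^{-k_j},\qquad \E N_j'\le P(z_j|s_j,\ell_j)+q^{-k_3}.
\]
A triple that differs from $\ul\ell$ exactly in the components indexed by $J$ satisfies the decoder's equations with probability $q^{-k_J}$. Hence, as in \cite[Theorem 2]{YAG2},
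\[
\E N_0\le P(\ul\ell|y)+\sum_{J\ne\emptyset}q^{-k_J}P(\ell_{J^c}|y).
\]
Applying Jensen's inequality, summing over $\omega$ and averaging over $\Theta^n$, we get
\[
P_c\ge\E_P\Biggl[\Bigl(1+\sum_{J\ne\emptyset}\frac{q^{-k_J}}{P(L_J^n|L_{J^c}^n,Y^n)}\Bigr)^{-1}
\prod_{j=1}^2\frac{1}{\bigl(1+q^{k_j}P(L_j^n|S_j^n)\bigr)\bigl(1+q^{k_3}P(Z_j^n|S_j^n,L_j^n)\bigr)}\Biggr].
\]
By \eqref{Eq:Kappas} and the weak law of large numbers, each factor tends to $1$ in probability. The factors lie in $[0,1]$, so $P_c\to1$. \hfill$\blacksquare$

\section*{Concluding Remarks}

The proof of Theorem~\ref{Thm:Main} uses two properties of the random matrix: it is additive, and it maps two distinct vectors to the same point with probability $q^{-k}$. The number of users plays no role. Each further encoder contributes one more factor $1+q^ka_j$ to \eqref{Eq:Bound}, and the sufficient condition becomes $\lambda H(\bigoplus_jS_j)<\min_jH(V_j)-H(\bigoplus_jV_j|Y)$. Like the original proof, ours shows only that good codes exist. It does not provide an efficient way to sample from the cosets.

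\begin{thebibliography}{99}

\bibitem{KM} J.~K\"orner and K.~Marton, ``How to encode the modulo-two sum of binary sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~2, pp.~219--221, 1979.

\bibitem{NG} B.~Nazer and M.~Gastpar, ``Computation over multiple-access channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~10, pp.~3498--3516, 2007.

\bibitem{PP} A.~Padakandla and S.~S. Pradhan, ``Computing sum of sources over an arbitrary multiple access channel,'' arXiv:1301.5684, 2013.

\bibitem{LFPNG} S.~H. Lim, C.~Feng, A.~Pastore, B.~Nazer, and M.~Gastpar, ``A joint typicality approach to algebraic network information theory,'' arXiv:1606.09548, 2016.

\bibitem{GP} F.~Gouiaa and A.~Padakandla, ``An achievable rate region for 3-user classical quantum broadcast channel via coset codes,'' arXiv:2503.08755, 2025.

\bibitem{Mur} J.~Muramatsu, ``Channel coding and lossy source coding using a constrained random number generator,'' arXiv:1302.0951, 2013.

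\bibitem{MM1} J.~Muramatsu and S.~Miyake, ``Construction of a channel code from an arbitrary source code with decoder side information,'' arXiv:1601.05879, 2016.

\bibitem{MM2} J.~Muramatsu and S.~Miyake, ``Multi-terminal codes using constrained-random-number generators,'' arXiv:1801.02875, 2018.

\bibitem{OSRB} M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``Achievability proof via output statistics of random binning,'' arXiv:1203.0730, 2012.

\bibitem{YAG1} M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``A technique for deriving one-shot achievability results in network information theory,'' arXiv:1303.0696, 2013.

\bibitem{YAG2} M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``Non-asymptotic output statistics of random binning and its applications,'' arXiv:1303.0695, 2013.

\bibitem{AH} R.~Ahlswede and T.~S. Han, ``On source coding with side information via a multiple-access channel and related problems in multi-user information theory,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, no.~3, pp.~396--412, 1983.

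\end{thebibliography}
\end{document}
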